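# Large and infinite minimal asymmetric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweitzer and Schweitzer proved that there are exactly 18 finite minimal asymmetric graphs. We strengthen this in two directions. First, for every $k$, only finitely many finite graphs are minimal among the asymmetric graphs with at least $k$ vertices. For large $k$, all but finitely many finite asymmetric graphs even have an asymmetric induced subgraph with $k$ or $k+1$ vertices, and this is sharp. Second, every asymmetric graph with at least two vertices, finite or infinite, contains one of 23 explicit asymmetric graphs. Both results hold for all involution-free graphs.

## 1. Introduction

Graphs are simple and may be infinite. "Contains" always refers to induced subgraphs. A graph is *asymmetric* if it has no nontrivial automorphism, and *involution-free* if it has no automorphism of order 2. An asymmetric graph with at least two vertices is *minimal asymmetric* if no proper induced subgraph with at least two vertices is asymmetric. Minimal involution-free graphs are defined in the same way.

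### Previous results

Nešetřil conjectured in 1988 that there are only finitely many finite minimal asymmetric graphs. Sabidussi [S] treated graphs whose longest induced path has length more than 4. Nešetřil and Sabidussi [NS] treated finite graphs in which this length is 4. The conjecture was settled by the following theorem.

**Theorem A (Schweitzer and Schweitzer [SS]).** *There are exactly 18 finite minimal asymmetric graphs. Every finite involution-free graph with at least two vertices contains one of them.*

We call these 18 graphs *seeds*. They are connected, they have 6 to 8 vertices, and the complement of a seed is a seed.

To our knowledge, Theorem A is the strongest result of this kind for graphs. Later work shows that finiteness fails for uniform hypergraphs of rank at least 3 (Jiang and Nešetřil [JN]; Bohnert and Winter [BW]).

### New results

However large the graph is, Theorem A provides only an asymmetric subgraph with at most 8 vertices. We find asymmetric subgraphs of prescribed large orders. Put $n_0=16000$.

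**Theorem 1.** *For every $K>n_0$ there is $N$ such that every finite involution-free graph with more than $N$ vertices contains asymmetric graphs of all odd orders in $[n_0,K]$, or of all even orders in $[n_0,K]$.*

**Corollary 2.**

1. *For every $k\ge2$, only finitely many finite graphs are minimal among the asymmetric graphs with at least $k$ vertices. The same holds with "involution-free" in place of "asymmetric".*
2. *For every $k\ge n_0$, all but finitely many finite involution-free graphs contain an asymmetric graph with $k$ or $k+1$ vertices.*
3. *A hereditary class of finite graphs with infinitely many involution-free members has asymmetric members of all odd orders $\ge n_0$, or of all even orders $\ge n_0$.*

For parts 1 and 2, take $K=\max(k,n_0)+1$. For part 3, one parity occurs for infinitely many $K$. Nešetřil's conjecture is the case $k=2$ of part 1.

We have not optimized $n_0$, and we give no explicit $N$. The parity alternative, however, is necessary. In particular, "$k$ or $k+1$" cannot be replaced by "$k$" for any $k\ge 2$.

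**Proposition 3.** *For each parity there are arbitrarily large finite asymmetric graphs in which every asymmetric induced subgraph with at least two vertices has order of that parity.*

Our second theorem removes the finiteness hypothesis. Define three graphs on $\{1,2,\dots\}$ by saying when $i<j$ are adjacent:

- the ray $P_\omega$: when $j=i+1$;
- the half-graph $H_\omega$: when $i$ is odd and $j$ is even;
- the threshold graph $T_\omega$: when $i$ is odd.

**Theorem 4.** *Every involution-free graph with at least two vertices, of any cardinality, contains a seed or one of*
$$P_\omega,\quad \overline{P_\omega},\quad H_\omega,\quad \overline{H_\omega},\quad T_\omega .$$
*These 23 graphs are asymmetric, and none of them contains another.*

Each of the five infinite graphs contains a proper copy of itself, obtained by deleting its first two vertices. This gives the following.

**Corollary 5.** *Among graphs of all cardinalities there are exactly 18 minimal asymmetric graphs, and they are exactly the minimal involution-free graphs.*

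The abstract of [NS] calls the finiteness assumption made there essential. Finiteness is indeed needed in the containment statement of Theorem A. Corollary 5 concerns minimality as defined above, where every proper induced subgraph counts, even one isomorphic to the whole graph.

The proofs use Theorem A and Mählmann's characterization of bounded shrub-depth [M]. The latter reduces the problem to four patterns, treated in Sections 3–6.

## 2. Tools

A vertex outside a set $X$ is *complete* to $X$ if it is adjacent to all of $X$, *anticomplete* if it is adjacent to none of $X$, and *mixed* on $X$ otherwise. A *module* is a set on which no vertex is mixed. A module is *big* if it has at least two vertices. A graph $G$ is *prime* if $V(G)$ is its only big module. Automorphisms of a module extend by the identity, so Theorem A gives:

$$\text{every big module of a finite involution-free graph contains a seed.}\tag{1}$$

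The *closure sequence* of a set $M_0$ is defined by letting $M_{i+1}$ consist of $M_i$ and all vertices mixed on $M_i$. Its union is a module.

For a connected set $Q$, let $U(Q)$ be the set of vertices complete to $Q$. Let $C(Q)$ be the vertex set of the component of $G-U(Q)$ containing $Q$. If every vertex of $U(Q)$ is complete to $C(Q)$, then $C(Q)$ is a module.

We write $P_p$ for the path on $p$ vertices. The other three patterns are as follows.

- A *ladder* of length $r$ is a sequence of distinct vertices $s_1,\dots,s_r$ in which, for $i<j$, $s_is_j$ is an edge exactly when $i$ is odd and $j$ is even. The reverse of a ladder of even length is a ladder.
- A *staircase* is defined likewise, with $s_is_j$ an edge exactly when $j$ is even.
- A *flipped $tP_t$* has vertex set $[t]\times[t]$ and is given by a symmetric function $F:[t]^2\to\{0,1\}$. Start with the $t$ disjoint paths $(a,1),\dots,(a,t)$, called *rows*. Then switch the adjacency of distinct vertices $(a,x),(b,y)$ whenever $F(x,y)=1$.

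A *flipped half-graph of order $t$* has vertices $a_1,\dots,a_t,b_1,\dots,b_t$. Each of its two sides is a clique or is independent, and the edges $a_ib_j$ are either those with $i\le j$ or those with $i>j$.

The graph $K_1$ has *SC-depth* 0. A finite graph has SC-depth at most $q+1$ if it arises from a disjoint union of graphs of SC-depth at most $q$ by complementing the edges inside one vertex set. Bounded SC-depth is equivalent to bounded shrub-depth [G], so [M, Theorem 1.1] gives the following.

**Theorem B (Mählmann).** *For every $t$, the finite graphs containing no flipped half-graph of order $t$ and no flipped $tP_t$ have bounded SC-depth.*

**Lemma 6.** *For every $t\ge2$ there is $N$ with the following property. Let $G$ have more than $N$ vertices, possibly infinitely many, and a vertex 2-colouring (not necessarily proper) preserved by no involution. Then $G$ contains a flipped $tP_t$, or one of $G,\overline G$ contains a ladder or a staircase of length $t$.*

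*Proof.* Suppose $G$ contains a flipped half-graph of order $t$. After complementing, we may assume that one side is independent. Then one of the sequences $a_1b_1\dots a_tb_t$ and $b_1a_2\dots b_{t-1}a_t$, or its reverse, is a ladder or a staircase of length at least $t$.

We may therefore assume, by Theorem B, that all finite induced subgraphs of $G$ have SC-depth at most $q=q(t)$. Unwinding the definition, each of them has

- equivalence relations $\sim_0,\dots,\sim_q$, each refining the previous one, where $\sim_0$ has one class and $\sim_q$ is equality, and
- vertex sets $R_0,\dots,R_{q-1}$,

such that distinct $u,v$ are adjacent exactly when an odd number of $i<q$ satisfy $u\sim_i v$ and $u,v\in R_i$. By compactness, $G$ itself has such a description.

The equivalence classes form a rooted tree of height $q$ whose leaves are the vertices of $G$. Label each leaf by its colour and its memberships in the sets $R_i$. No two sibling subtrees are isomorphic as labelled trees, since exchanging them would give a colour-preserving involution of $G$. By induction on the height, there are only finitely many labelled trees with this property, and all are finite. This bounds $|V(G)|$. ∎

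A *factor* of a word is a block of consecutive letters.

**Lemma 7.** *Let $w$ be a word of length $m\ge2$.*

*(a) If $w$ and its prefix of length $m-1$ are palindromes, then $w$ is constant.*

*(b) If $2\le\ell<m$ and all factors of length $\ell$ are palindromes, then $w$ has period 2. If also $\ell$ is even, then $w$ is constant.*

*Proof.* In (a), $w_{m-x}=w_x=w_{m+1-x}$ for $x<m$. In (b), composing the reflections of two consecutive factors gives $w_x=w_{x+2}$ for all $x\le m-2$. A palindrome of even length has two equal consecutive letters. ∎

A *chain graph* is a finite bipartite graph with no induced $2K_2$. The neighbourhoods on each side are nested. If no two vertices have equal neighbourhoods, the non-isolated vertices therefore form a ladder of even length, which can be reversed. Hence

$$\text{every chain graph with at least two vertices has an involution.}\tag{2}$$

**Convention.** Fix $K>n_0$. All constants may depend on $K$. A graph is *rich* if it contains asymmetric graphs of all odd orders in $[n_0,K]$ or of all even orders in $[n_0,K]$. Otherwise it is *poor*. Complements and induced subgraphs of poor graphs are poor. Seed-free graphs are poor by Theorem A.

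## 3. Flipped paths

**Proposition 8.** *If $t\ge 2K+p$, every poor flipped $tP_t$ contains $P_p$ or $\overline{P_p}$.*

*Proof.* Suppose it contains neither. Then $F$ is not constant on $I\times I$, where $I=[K+1,K+p]$. We claim that there are $i,i',j,j'\in I$ with
$$|i-i'|=|j-j'|=1,\qquad F(i',j)\ne F(i,j)\ne F(i,j').\tag{3}$$
If $F(x,x)\ne F(x,x')$ for some $x,x'\in I$ with $|x-x'|=1$, take $i=j=x$ and $i'=j'=x'$. Otherwise $F(x,x)$ has a constant value $f$ on $I$. In that case choose $i<j$ in $I$ with $F(i,j)\ne f$ and $j-i$ minimum, and put $i'=i+1$, $j'=j-1$.

Fix an odd $n\in[n_0,K]$. We construct an asymmetric induced subgraph of order $n$. Doing so for every such $n$ contradicts poorness. Put
$$h=\lfloor (n-2027)/44\rfloor,\qquad J_1=[i-h,i+h],\qquad J_2=[j-h,j+h],\qquad J=J_1\cup J_2 .$$
Then $317\le h\le K$ and $J\subseteq[t]$. Give $x\in J$ the *colour* $\chi(x)=(F(x,y))_{y\in J}$. On $J\times J$, the value of $F$ depends only on the two colours. By (3), $\chi(i)\ne\chi(i')$ and $\chi(j)\ne\chi(j')$. We regard subintervals of $J$ as words of colours.

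*Choosing intervals.* Form four groups of intervals, numbered $g=0,1,2,3$. They consist of the initial intervals of $J_1$, the final intervals of $J_1$, the initial intervals of $J_2$, and the final intervals of $J_2$, respectively, with sizes
$$h+22g+2,\ \dots,\ h+22g+23 .$$
Each such interval contains $i,i'$ or $j,j'$, so it is not constant. By Lemma 7(a), of two intervals of consecutive sizes in a group, at least one is not a palindrome.

Keep the 11 shortest non-palindromes in each group. The $a$-th has size between $h+22g+1+a$ and $h+22g+1+2a$. The two shortest differ in size by 1 or 2. The total size $\Sigma$ of these 44 intervals satisfies
$$44h+1760\le\Sigma\le 44h+2024 .$$
Hence $\ell=n-1-\Sigma$ satisfies $2\le\ell\le309<h$.

One of $J_1,J_2$ has a non-palindromic subinterval of size $\ell$. If one of them does not have period 2, this follows from Lemma 7(b). If both have period 2, all 44 sizes are even. Then $\ell$ is even and Lemma 7(b) applies again.

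Add this interval and the singleton $\{i\}$. We now have 46 intervals of distinct sizes, of total size $n$. Place them in distinct rows. Let $\Gamma$ be the graph they induce, and let $\Lambda$ be the union of 46 paths on the same vertices before switching. A vertex $(a,x)$ has colour $\chi(x)$. Every $x\in J$ is the second coordinate of at least 11 vertices of $\Gamma$.

*Asymmetry.* Let $\sigma$ be an automorphism of $\Gamma$. If $u,v$ have the same colour, only their $\Lambda$-neighbours can be mixed on $\{u,v\}$, so at most 4 vertices are. If their colours differ, at least $11-2-4=5$ vertices are mixed on $\{u,v\}$. Thus $\sigma$ induces a permutation $\pi$ of the colours.

A vertex of colour $c$ has at most 2 neighbours of colour $c'$ if $F(c,c')=0$, and at least 8 otherwise. So $\pi$ preserves $F$, and therefore $\sigma$ is an automorphism of $\Lambda$. Since the sizes are distinct, each of the 46 paths is fixed pointwise or reversed.

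The singleton shows that $\pi$ fixes $\chi(i)$. Hence $\pi$ does not exchange $\chi(i)$ and $\chi(i')$. By (3), it does not exchange $\chi(j)$ and $\chi(j')$ either.

Suppose the two shortest paths of some group, of sizes $m$ and $m+\delta$ with $\delta\in\{1,2\}$, are both reversed. Let $w$ be the word of the longer one, read from the common end of the intervals. For $1\le x\le m$,
$$w_{m+1-x}=\pi(w_x)=w_{m+\delta+1-x},$$
so $w$ has period $\delta$. Since $w$ is not constant, it alternates between $\chi(i),\chi(i')$ or between $\chi(j),\chi(j')$. It is not a palindrome, so reversing it exchanges its two colours. We have just excluded this.

Thus each group has a path that is fixed pointwise. The four corresponding intervals cover $J$, so $\pi$ is the identity. No non-palindrome can then be reversed, and $\sigma$ is the identity. ∎

## 4. Long induced paths

Put $d=20K^2$.

**Lemma 9.** *In a poor graph, a vertex $z$ with more than $d$ neighbours on a finite induced path is complete to that path.*

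*Proof.* Record the neighbours of $z$ along the path as the ones of a binary word $w$, and suppose that $w$ contains a zero.

If $w$ has $K$ consecutive ones, then $w$ or its reverse has the factor $01^{n-2}$ for every $n\in[n_0,K]$. Take this subpath together with $z$.

Otherwise there are at least $20K$ indices $x$ with $w_x\ne w_{x+1}$. Consider the factors of length $K$ starting at the $4K$-th, $8K$-th, $12K$-th and $16K$-th such index. They are non-constant and disjoint, and no edge joins two of them. For odd $n\in[n_0,K]$, Lemma 7(b) gives non-palindromic factors of lengths $2,4,6,n-13$, one in each. Take these subpaths together with $z$.

In both cases we obtain a graph of order $n$ in which $z$ is the only vertex of degree greater than 3. Deleting $z$ leaves non-palindromic paths of distinct lengths. So the graph is asymmetric, contrary to poorness. ∎

A *tail* of a set $X$ is an induced path $v_1,\dots,v_r$ outside $X$ in which $v_1$, and no other vertex, has a neighbour in $X$.

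**Lemma 10.** *For every $m$ there is $p(m)$ such that the following holds. Let $P$ be a finite induced path with at least $p(m)$ vertices in a poor graph. Then every nonempty connected set $X\subseteq C(P)$ with $|X|\le m$ has a tail in $C(P)$ whose last $d+1$ vertices lie on $P$.*

*Proof.* Let $R$ be the union of $X$ and a shortest path from $X$ to $P$ within $C(P)$. Let $B$ be the set of vertices of $P$ that lie in $R$ or have a neighbour in $R$. At most $m+2$ vertices of $R$ lie on $P$ or have a neighbour on $P$. By Lemma 9, $1\le|B|\le(m+2)(d+1)$.

If $P$ is long enough, it has a subpath $b,q_1,\dots,q_{d+1}$ with $b\in B$ and all $q_i\notin B$. The set $R\cup\{b,q_1,\dots,q_{d+1}\}$ induces a connected graph in which the $q_i$ form a pendant path. In this graph take a shortest path from $X$ to $q_{d+1}$ and delete its first vertex. ∎

**Proposition 11.** *If $P$ is a finite induced path with at least $p(8)$ vertices in a poor graph, then $C(P)$ is a seed-free module.*

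*Proof.* Let $x\in C(P)$ and $u\in U(P)$. By Lemma 10, $x$ lies on an induced path on which $u$ has more than $d$ neighbours. By Lemma 9, $u$ is adjacent to $x$. So $C(P)$ is a module.

Suppose $X\subseteq C(P)$ induces a seed, and take a tail from Lemma 10. For $n\in[n_0,K]$ put $k=n-|X|$, and consider the graph induced by $X\cup\{v_1,\dots,v_k\}$. Its vertices of degree at least 3 lie in $X\cup\{v_1\}$. One of them lies in $X$, since a seed is neither a path nor a cycle.

Thus $v_k$ is the unique vertex farthest from the set of these vertices. Every automorphism fixes $v_k$, hence every $v_i$, and hence every vertex of the seed. This contradicts poorness. ∎

## 5. Ladders

A set $Y$ disjoint from a ladder $W$ is *uniform* to $W$ if all odd-indexed vertices of $W$ have the same neighbourhood $S$ in $Y$, and all even-indexed vertices have the same neighbourhood $T$ in $Y$. We call $S$ and $T$ the *traces*. Such a set is *rigid* if

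- (i) $S\ne T$;
- (ii) no $y\in Y$ has $N(y)\cap Y\in\{S,T\}$;
- (iii) no nontrivial automorphism of $G[Y]$ preserves both $S$ and $T$.

**Lemma 12.** *If $Y$ is rigid for a ladder $W$ of odd length $r\ge2|Y|+3$, then $G[Y\cup W]$ is asymmetric. Consequently, in a poor graph, no set of at most 9 vertices is rigid for a ladder of length at least $K$.*

*Proof.* Work in $G[Y\cup W]$. Call $(u,v,w)$ a *step* if $N(u)\triangle N(w)=\{v\}$. Three consecutive vertices of $W$, read in either direction, form a step.

Conversely, let $(u,v,w)$ be a step with $u,v\in W$. Then $N(w)\cap Y=N(u)\cap Y$. By (ii), $w\in W$, and by (i), the indices of $u$ and $w$ have the same parity. For indices $a,b$ of the same parity, $|N(s_a)\triangle N(s_b)|=|a-b|/2$. So $u,v,w$ are consecutive in $W$.

An automorphism $\sigma$ maps at most $|Y|$ vertices of $W$ into $Y$, so it maps two consecutive vertices of $W$ into $W$. Following steps in both directions, we see that $\sigma$ fixes $W$ pointwise or reverses it. Reversal is impossible, since $s_1s_2$ is an edge and $s_rs_{r-1}$ is not. By (iii), $\sigma$ is the identity.

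The last assertion follows by taking initial segments of odd length. ∎

A finite connected set $Z$ is *attached* to a ladder $W$ if $W$ has length at least $K$ and $Z$ is uniform to $W$, with disjoint traces $S,T$ that are not both empty. Let $S'$ be the set of vertices of $Z\setminus(S\cup T)$ with a neighbour in $S$. Define $T'$ in the same way from $T$.

**Lemma 13.** *Let $Z$ be attached to $W$ in a poor graph $G$.*

*(a) The sets $S',S,T,T'$ partition $Z$. All edges between $S$ and $T$ are present. Every other edge between different parts joins $S'$ to $S$ or $T'$ to $T$.*

*(b) Each component of each of the four parts is a module of $G[Z]$, and some vertex of $G$ is complete to it.*

*(c) Every vertex complete to $W$ is complete to $Z$.*

*(d) $G[Z]$ is seed-free.*

*Proof.* In the table, $s,s'\in S$, $t\in T$, $z,z'\in Z\setminus(S\cup T)$, and $u$ is complete to $W$. Each configuration is rigid, so none occurs, by Lemma 12. The same holds with $S$ and $T$ exchanged.

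| | Induced subgraph | Traces |
|---|---|---|
| F1 | path $s,z,z'$ | $\{s\},\ \emptyset$ |
| F2 | nonadjacent $s,t$ | $\{s\},\ \{t\}$ |
| F3 | triangle $s,t,z$ | $\{s\},\ \{t\}$ |
| F4 | path $s',s,z$ | $\{s,s'\},\ \emptyset$ |
| F5 | nonadjacent $u,s$ | $\{u,s\},\ \{u\}$ |
| F6 | path $u,s,z$ | $\{u,s\},\ \{u\}$ |

By F1, adjacent vertices of $Z\setminus(S\cup T)$ have the same neighbours in $S\cup T$. Since $Z$ is connected, every vertex of $Z\setminus(S\cup T)$ has such a neighbour. With F2 and F3, this gives (a).

By F4, adjacent vertices of $S$ have the same neighbours in $S'$, and likewise for $T$. So the components in (b) are modules. A vertex of $W$ or of $S\cup T$ is complete to each of them. Part (c) follows from F5 and F6.

For (d), let $X\subseteq Z$ induce a seed. If $X$ meets $S\cup T$, put $Y=X$. Otherwise let $Y$ consist of $X$ and one vertex of $S\cup T$ with a neighbour in $X$. In both cases $Y$ is connected, meets $S\cup T$, satisfies (iii), and has at most 9 vertices.

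Repeatedly delete a vertex that violates (ii) in the current set. Condition (iii) persists, because a trace-preserving automorphism of the smaller set extends by fixing the deleted vertex. By Lemma 12, the final set $Y^*$ violates (i), so it is disjoint from $S\cup T$. Thus some vertex was deleted, and no deleted vertex has a neighbour in $Y^*$. Connectivity gives $Y^*=\emptyset$.

Order $Y$ by time of deletion. We can assign to each $y\in Y$ one of two types:

- type A: $y\notin S$, and its later neighbours are exactly the later vertices in $S$;
- type B: $y\notin T$, and its later neighbours are exactly the later vertices in $T$.

Every edge joins vertices of different types. Suppose edges $ab,a'b'$ induce $2K_2$, with $a,a'$ of type A. By symmetry assume that $a$ is the earliest of the four. Then $b\in S$ and $b'\notin S$. The edge $a'b'$ forces $b'$ to precede $a'$, and so $a'\in T$. By (a), $a'b$ is an edge, a contradiction. So the seed is a chain graph, contrary to (2). ∎

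A *subladder* is obtained by keeping some of the pairs $(s_{2i-1},s_{2i})$. By the pigeonhole principle, for any finite set $Z$, a ladder with $|Z|+4^{|Z|}k$ pairs has a subladder with $k$ pairs to which $Z$ is uniform.

**Proposition 14.** *For all $p$ and $m\ge8$ there is $r(p,m)$ such that the following holds. Let $H$ be a ladder of even length $r\ge r(p,m)$ in a poor graph with no induced $P_p$. Then every nonempty $X\subseteq C(H)$ with $|X|\le m$ lies in a set attached to a subladder of $H$. Moreover, $C(H)$ is a seed-free module.*

*Proof.* Put $k=3+64K$. We first show that a vertex $u$ complete to a subladder $W'$ with $k$ pairs belongs to $U(H)$. Let $v\in H$. The set $\{s_1,s_r,v\}$ is connected and is uniform to a subladder $W$ of $W'$ with $K$ pairs. Its traces are disjoint because $H$ has no triangle, and $s_1$ lies in one of them. By Lemma 13(c), $u$ is adjacent to $v$.

Now let $Z$ be a union of shortest paths within $C(H)$, one from each vertex of $X$ to $s_1$. Then $|Z|\le mp$. If $H$ is long enough, $Z$ is uniform to a subladder with $k$ pairs. The traces are disjoint because $Z$ avoids $U(H)$, and one of them contains $s_1$. So $Z$ is attached.

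Taking $X$ to be a single vertex, Lemma 13(c) shows that $C(H)$ is a module. Lemma 13(d) shows that it is seed-free. ∎

## 6. Staircases

A sequence $t_1,\dots,t_m$ of distinct vertices outside a nonempty set $X$ *alternates over $X$* if its terms $t_i$ are alternately complete and anticomplete to $X\cup\{t_1,\dots,t_{i-1}\}$, starting with either. Call these terms *positive* and *negative*, respectively.

Suppose that $t_1$ is positive and $G[X]$ has no universal vertex, or that $t_1$ is negative and $G[X]$ has no isolated vertex. Then each $t_i$ is the unique universal or the unique isolated vertex of $G[X\cup\{t_1,\dots,t_i\}]$. Hence

$$\text{every automorphism of }G[X\cup\{t_1,\dots,t_m\}]\text{ fixes all the }t_i.\tag{4}$$

**Lemma 15.** *In a poor graph, let $t_1,\dots,t_{2K}$ alternate over $\{x,y\}$. Let $z$ be a further vertex, adjacent to $x$ but not to $y$. Suppose $z$ has adjacency $\alpha\in\{0,1\}$ to all positive terms and adjacency $\beta\in\{0,1\}$ to all negative terms. Then $(\alpha,\beta)=(1,0)$.*

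*Proof.* Suppose not. Complementation turns the case $(1,1)$ into $(0,0)$, so assume $\alpha=0$. Dropping the first term if necessary, assume that $t_1$ is negative exactly when $xy$ is an edge.

For $n\in[n_0,K]$, let $\Gamma$ be induced by $x,y,z,t_1,\dots,t_{n-3}$. By (4), an automorphism fixing $z$ fixes all the $t_i$, and then also $x$ and $y$. To contradict poorness, it suffices to show that every automorphism fixes $z$.

Suppose $\beta=1$. Any two negative terms, a later positive term, and $z$ induce a 4-cycle. Two such cycles can be chosen to meet only in $z$, while $\Gamma-z$ has no induced 4-cycle. So $z$ is the only vertex lying on all induced 4-cycles.

Suppose $\beta=0$. Then $z$ is a leaf whose neighbour has at least three non-neighbours. Any other leaf is a negative term. Its neighbour is the last positive term, which has at most two non-neighbours. So again $z$ is fixed. ∎

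The sequence $v_1,\dots,v_\ell$ in the next proof is a chain in the sense of Chudnovsky, Kim, Oum and Seymour [CKOS].

**Proposition 16.** *Let $G$ be poor and contain neither $P_p$ nor $\overline{P_p}$. Put $\ell=p+5$ and $r=2+8K\ell+K$. If $G$ contains a staircase $s_1,\dots,s_r$, then $G$ has a seed-free big module other than $V(G)$.*

*Proof.* Let $C_j$ be the set of vertices outside $\{s_{j+1},\dots,s_r\}$ that are adjacent to $s_i$, for $i>j$, exactly when $i$ is even. These sets increase with $j$, and $s_{j+1},\dots,s_r$ alternates over $C_j$. Seeds have no isolated or universal vertices. So (4) and poorness imply that $C_{r-K}$ is seed-free.

*Claim.* If $j+8K\le r$ and $z$ is mixed on $C_j$, then $z\in C_{j+8K}$.

The vertex $z$ is not one of $s_{j+1},\dots,s_r$. Choose a neighbour $x$ and a non-neighbour $y$ of $z$ in $C_j$. Split $s_{j+1},\dots,s_{j+8K}$ into $4K$ consecutive pairs. Some $K$ of these pairs have the same adjacency pattern to $z$. They form a sequence alternating over $\{x,y\}$. By Lemma 15, it also alternates over $\{x,z\}$.

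If $z\notin C_{j+8K}$, some $s_i$ with $i>j+8K$ is mixed on $\{x,z\}$. But $s_i$ is complete or anticomplete to the whole sequence, contrary to Lemma 15. This proves the claim.

Let $(M_i)$ be the closure sequence of $\{s_1,s_2\}$. By the claim, $M_i\subseteq C_{2+8Ki}$ for $i\le\ell$. Thus $M_\ell$ is seed-free and omits $s_r$. If $M_\ell=M_{\ell-1}$, this is the required module.

Otherwise choose $v_\ell\in M_\ell\setminus M_{\ell-1}$. Suppose $v_i\in M_i\setminus M_{i-1}$ has been chosen, with $i\ge2$. It has a constant adjacency $\tau_i\in\{0,1\}$ to $M_{i-2}$ and is mixed on $M_{i-1}$. Choose $v_{i-1}\in M_{i-1}\setminus M_{i-2}$ to which it has adjacency $1-\tau_i$.

Suppose $\tau_i\ne\tau_{i+1}$ for some $5\le i\le\ell-2$. Complementing if necessary, assume $\tau_i=1$ and $\tau_{i+1}=0$. Write $c,e,f,g$ for $v_{i-1},v_i,v_{i+1},v_{i+2}$. Let $\{a,b\}$ consist of $v_{i-2}$ and one of $v_{i-3},v_{i-4}$. This choice lets us decide whether $ab$ is an edge. The vertex $c$ is adjacent to exactly one of $a,b$, say $b$.

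- If $\tau_{i+2}=0$, make $ab$ an edge. The six vertices induce the edges $ab,ae,be,bc,ef,fg$. This is a triangle with pendant paths of lengths 0, 1 and 2, which is asymmetric.
- If $\tau_{i+2}=1$, make $ab$ a non-edge. The edges are $ae,be,bc,ef,ga,gb,gc,ge$. The degrees of $a,b,c,e,f,g$ are $2,3,2,4,1,4$. Every automorphism fixes $b$ and $f$, then $e$ and $g$, and then $c$ and $a$.

Both cases contradict the seed-freeness of $M_\ell$. Hence $\tau_5=\dots=\tau_{\ell-1}$. But then $v_5,\dots,v_{\ell-1}$ induce $P_p$ or $\overline{P_p}$, a contradiction. ∎

## 7. Finite graphs

**Proof of Theorem 1.** Let $G$ be finite, involution-free and poor. The same is true of $\overline G$. By (1), neither has a seed-free big module. By Proposition 11, neither contains $P_p$ for $p=p(8)$.

Propositions 8, 14 and 16 now give $t=t(K)$ such that neither contains a flipped $tP_t$, a ladder of length $t$, or a staircase of length $t$. Lemma 6, with a constant colouring, bounds $|V(G)|$. ∎

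**Proof of Proposition 3.** Take a ladder $W$ of odd length $r\ge9$. Add a vertex $y$ whose neighbours in $W$ are the even-indexed vertices, and a vertex $y'$ whose neighbours in $W$ are the odd-indexed vertices.

- For odd parity, leave $y,y'$ nonadjacent and put $Y=\{y,y'\}$.
- For even parity, join $y$ to $y'$, add a vertex $y''$ adjacent only to these two, and put $Y=\{y,y',y''\}$.

In both cases $Y$ is rigid, so the graph is asymmetric by Lemma 12.

Deleting any vertex of $Y$ leaves a chain graph. By (2), an asymmetric induced subgraph with at least two vertices therefore has vertex set $Y\cup W'$ for some $W'\subseteq W$.

The indices along $W'$ alternate in parity, since two consecutive members of the same parity would have equal neighbourhoods. If $|W'|$ were even, reversing $W'$ and exchanging $y,y'$ would be a nontrivial automorphism. So $|W'|$ is odd, and $|Y\cup W'|$ has the required parity. ∎

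## 8. Infinite graphs: proof of Theorem 4

### The list

The ray is asymmetric. In $H_\omega$, vertex $2j$ is the only vertex of degree $j$, and the odd vertices have distinct neighbourhoods. In $T_\omega$, vertex $i$ is the unique universal or the unique isolated vertex of the subgraph on $\{i,i+1,\dots\}$. So all five infinite graphs are asymmetric.

They are also seed-free. Finite subgraphs of $P_\omega$ are unions of paths, and finite subgraphs of $H_\omega$ are chain graphs. In a finite subgraph of $T_\omega$, the last two vertices can be exchanged.

The graphs $P_\omega,H_\omega$ have independent triples but no triangles. Their complements have triangles but no independent triples. The graph $T_\omega$ has both, and it is the only one of the five with no $P_4$. Finally, $P_\omega$ contains $2K_2$ and no 4-cycle, while $H_\omega$ contains a 4-cycle and no $2K_2$. So none of the 23 graphs contains another.

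Now let $G$ be involution-free and seed-free, with at least two vertices. Then $G$ is poor. We must find one of the five infinite graphs in $G$. Since $\overline{T_\omega}$ contains $T_\omega$, we may complement $G$ at any time.

### Reduction to prime graphs

Suppose that every big module $M$ contains both a big module to which some vertex of $M$ is complete and a big module to which some vertex of $M$ is anticomplete. Descending alternately through these two kinds of modules produces $T_\omega$.

Otherwise, after complementing, there is a big module $M$ in which no vertex is complete to a big module contained in $M$. The graph $G[M]$ is involution-free, so it has an edge. Let $M'$ be a component of $G[M]$ with an edge. It is a module of $G$. A proper big module of $G[M']$ would, by connectivity, have a vertex of $M'$ complete to it. So $G[M']$ is prime.

We may thus assume that $G$ is prime. It is infinite by Theorem A, and both $G$ and $\overline G$ are connected. We use the following finite form of primality.

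$(*)$ *Every finite set $X_0$ lies in a finite connected set $X$ such that, for all $Z\supseteq X$, each module of $G[Z]$ containing two vertices of $X_0$ contains all of $X_0$.*

Indeed, the closure sequence $(M_i)$ of any pair in $X_0$ exhausts $V(G)$. Each vertex of $M_i\setminus M_{i-1}$ is mixed on some pair in $M_{i-1}$. Tracing these pairs back from the vertices of $X_0$ involves only finitely many vertices. Collect them for all starting pairs, and enlarge the resulting set to a finite connected set.

### Case 1: $G$ or $\overline G$ has arbitrarily long induced paths

Assume that $G$ does. By Proposition 11 and primality, every sufficiently long finite induced path $P$ has $C(P)=V(G)$ and $U(P)=\emptyset$. Fix one such $P$.

Suppose some vertex has three neighbours. Let $X_0$ consist of these four vertices and $P$, and take $X$ from $(*)$. By Lemma 10, applied to a longer path, $X$ has a tail $v_1,\dots,v_4$. Let $L_0,L_1,\dots$ be the distance layers from $v_4$ in the graph induced by $X$ and this tail.

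We claim that consecutive layers are completely joined. Otherwise take the least $i$ for which $L_i,L_{i+1}$ are not. Then $i\ge4$, and some $x\in L_{i+1}$ has a neighbour $y$ and a non-neighbour $y'$ in $L_i$. Take $x,y,y'$ and one vertex from each of $L_{i-1},\dots,L_{i-4}$.

If $yy'$ is an edge, these vertices induce a triangle with pendant paths of lengths 0, 1 and 3. Otherwise they induce a tree with three legs of lengths 1, 2 and 3. Both graphs are asymmetric, contrary to seed-freeness. This proves the claim.

Each layer is therefore a module of this finite graph. A layer containing two vertices of $X_0$ would contain $P$, and the preceding layer would lie in $U(P)=\emptyset$. So the vertices of $X_0$ lie in distinct layers. This is impossible, since one of them has three neighbours in $X_0$.

Thus $G$ is infinite and connected, with maximum degree at most 2. It contains $P_\omega$.

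### Case 2: for some $p$, neither $G$ nor $\overline G$ contains $P_p$

By Propositions 8 and 16, for large $t$ neither graph contains a flipped $tP_t$ or a staircase of length $t$. By Lemma 6, after complementing, $G$ contains arbitrarily long ladders. By Proposition 14, every sufficiently long ladder $H$ of even length has $C(H)=V(G)$ and $U(H)=\emptyset$.

*The graph $G$ is bipartite.* Otherwise let $X_0$ consist of an odd cycle and one such ladder $H_0$, and take $X$ from $(*)$. By Proposition 14, $X$ lies in a set $Z$ attached to some ladder. By Lemma 13(a), an edge of the odd cycle lies inside one of the four parts of $Z$.

By Lemma 13(b) and $(*)$, the component of that part containing this edge contains $H_0$. Some vertex is complete to this component, contrary to $U(H_0)=\emptyset$.

Let $A,B$ be the sides of $G$. For $a\in A$ and $b\in B$, draw an arc $a\to b$ if $ab$ is an edge, and an arc $b\to a$ otherwise.

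*Shortest directed paths have at most 7 vertices.* A longer one would contain a shortest directed path $x_1\to\dots\to x_7$ with $x_1\in A$. All arcs between its nonconsecutive vertices point backwards. So these seven vertices induce in $G$ the edges
$$x_2x_1,\qquad x_2x_5,\ x_5x_6,\qquad x_2x_7,\ x_7x_4,\ x_4x_3 .$$
This is again the asymmetric tree with legs of lengths 1, 2 and 3, a contradiction.

*Every strong component $D$ is finite.* Suppose first that $D$ contains a ladder $s_1,\dots,s_r$ of even length $r\ge r(p,8)$. Reversing it if necessary, assume $s_1\in A$. By Proposition 14, a shortest directed path from $s_r$ to $s_1$ lies in a set $Z$ attached to a subladder. Here
$$s_r\in S,\qquad s_1\in T,\qquad S\cup T'\subseteq B,\qquad T\cup S'\subseteq A.$$
By Lemma 13(a), no arc goes from $S\cup S'$ to $T\cup T'$. This contradicts the existence of the path.

So ladders in $G[D]$ have bounded length. The complement of $G[D]$ has no independent triple, and hence no ladder of length 5.

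No vertex outside $D$ has both an in-neighbour and an out-neighbour in $D$. Therefore a side-preserving involution of $G[D]$ would extend by the identity to an involution of $G$. Lemma 6, with the sides as colours, shows that $D$ is finite.

*Finding $H_\omega$.* There are infinitely many strong components. Choose infinitely many vertices on one side, from distinct strong components. Their neighbourhoods are distinct, since $G$ is prime. They are also pairwise comparable, since two vertices on one side with incomparable neighbourhoods lie on a directed 4-cycle. So some sequence $x_1,x_2,\dots$ of these vertices has strictly monotone neighbourhoods.

Choose $y_i\in N(x_i)\triangle N(x_{i+1})$. If the neighbourhoods decrease, then $x_1,y_1,x_2,y_2,\dots$ induces $H_\omega$. If they increase, then $y_1,x_2,y_2,x_3,\dots$ does. This proves Theorem 4. ∎

## References

[BW] D. Bohnert and C. Winter, A note on asymmetric hypergraphs, *Graphs Combin.* 40 (2024), article 128.

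[CKOS] M. Chudnovsky, R. Kim, S. Oum and P. Seymour, Unavoidable induced subgraphs in large graphs with no homogeneous sets, *J. Combin. Theory Ser. B* 118 (2016); arXiv:1504.05322.

[G] R. Ganian, P. Hliněný, J. Nešetřil, J. Obdržálek, P. Ossona de Mendez and R. Ramadurai, When trees grow low: shrubs and fast MSO₁, *Proc. MFCS 2012*.

[JN] Y. Jiang and J. Nešetřil, Minimal asymmetric hypergraphs, *J. Combin. Theory Ser. B* 164 (2024), 105–118.

[M] N. Mählmann, Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO, arXiv:2501.13903 (2025).

[NS] J. Nešetřil and G. Sabidussi, Minimal asymmetric graphs of induced length 4, *Graphs Combin.* 8 (1992), 343–359.

[S] G. Sabidussi, Clumps, minimal asymmetric graphs, and involutions, *J. Combin. Theory Ser. B* 53 (1991), 40–79.

[SS] Pascal Schweitzer and Patrick Schweitzer, Minimal asymmetric graphs, *J. Combin. Theory Ser. B* 127 (2017), 215–227; arXiv:1605.01320.
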